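\documentclass[reqno,12pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\cE{{\cal E}}
\def\W{{\cal W}}
\def\la{\lambda}
\def\ep{\varepsilon}
\def\one{{\bf 1}}
\def\proof{\noindent{\bf Proof. }}
\def\qed{\hfill$\square$\medskip}

\begin{document}

\title{\sf Coalescing walks on electrical networks converge to a Brownian web
if and only if collisions are regular}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\paragraph{Abstract}
When electrical networks converge in the resistance metric, their random walks
converge, by a theorem of Croydon. We ask whether the same holds for the
\emph{web} of coalescing walks started from all vertices at all times. We show
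that it holds along every approximating sequence if and only if the limit space
is \emph{regular}: two independent copies of the limit process begin to
accumulate collision local time as soon as they meet. The limit is then a
Brownian web on that space. Spaces with a doubling resistance metric are regular
whatever their measure, which covers self-similar fractals and trap models. A
certain star with infinitely many rays is not regular. No symmetry, ordering of
paths or heat kernel hypothesis is needed. As a step of the proof we show, for
every finite reversible chain, that the expected time until at most $k$
coalescing particles remain is at most a universal constant times
$t_{\rm hit}/k$.

\paragraph{Keywords and phrases}
Brownian web, coalescing random walks, invariance principle, resistance metric,
collision local time, aging

\paragraph{Mathematics Subject Classification} 60K35, 60F17, 60J55

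\section{Introduction and results}

\paragraph{Networks and resistance spaces}
A \emph{network} is a finite connected graph with symmetric conductances
$c(x,y)$ and a probability measure $\mu$ that charges every vertex. Its walk
jumps from $x$ to $y$ at rate $c(x,y)/\mu(x)$. Every finite irreducible
reversible chain is of this form. The energy and the resistance metric are
\[
\cE(f)=\frac12\sum_{x,y}c(x,y)(f(x)-f(y))^2,\qquad
R(x,y)=\sup_{f}\frac{(f(x)-f(y))^2}{\cE(f)} .
\]

A \emph{resistance space} is a compact metric space $(F,R)$, every finite subset
of which is isometric to a network, together with a probability measure $\mu$ of
full support. By Kigami's theory \cite{K}, $R$ comes from an energy $\cE$ through
the same formula, and the domain of $\cE$ is dense in $C(F)$. The energy of the
network on a finite subset is the least energy of an extension to $F$. Moreover
$\cE$ is a regular Dirichlet form on $L^2(\mu)$. We denote its Hunt process,
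which may have jumps, by $X$.

We write $F_n\to F$ if all these spaces are isometrically embedded in one
compact metric space $(M,R)$, in which $F_n\to F$ in the Hausdorff sense and
$\mu_n\to\mu$ weakly. Every resistance space is a limit of networks: take finer
and finer finite subsets and move the mass to the nearest point. The following
is the compact case of \cite[Theorem 1.2 and Section 7]{C}.

\medskip\noindent{\bf Theorem A} {\it If $F_n\to F$ are resistance spaces and
$x_n\to x$ with $x_n\in F_n$, then $X^n$ started at $x_n$ converges in
distribution to $X$ started at $x$, in the Skorohod space $D([0,\infty),M)$.}
\medskip

Applied to a constant sequence, Theorem A shows that $X$ is a Feller process.

\paragraph{Collisions}
Let $Z=(X,Y)$ be a pair of independent copies of $X$, and let $\Delta$ be the
diagonal of $F^2$. On a network, the \emph{collision local time} is
\begin{equation}\label{defA}
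A_t=2\int_0^t\frac{\one\{X_s=Y_s\}}{\mu(X_s)}\,ds .
\end{equation}
On a resistance space it is the continuous additive functional of $Z$ such that
$\E_{x,y}\int_0^\infty e^{-2t}dA_t=u(x,y)$, where $u$ is the continuous density
of the $1$-resolvent of $X$. It is constructed in Lemma~\ref{loc}. Put
\[
\tau=\inf\{t\ge0: X_t=Y_t\},\qquad \sigma=\inf\{t\ge 0:A_t>0\}.
\]
We shall see that $\tau\le\sigma$ almost surely. We call $F$ \emph{regular} if
\[
\P_{x,y}(\sigma=\tau)=1\quad\hbox{for all }x\ne y .
\]

\paragraph{Brownian web}
A \emph{path} is a pair $(f,s)$ with $s\ge0$ and $f:[s,\infty)\to M$ right
continuous with left limits. Set $\theta_rf=f(r+\cdot)$ for $r\ge s$, and
$\theta_rf=\partial$ for $r<s$. Let $d_S\le1$ be a complete metric for the
Skorohod topology, with $\partial$ at distance $1$ from every path. We use two
metrics on paths:
\[
d(f,g)=\int_0^\infty e^{-r}d_S(\theta_rf,\theta_rg)\,dr,\qquad
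d^*(f,g)=|e^{-s}-e^{-s'}|\vee\sup_{r\geq0}\|\hat f(r)-\hat g(r)\|_\infty .
\]
Here $s,s'$ are the starting times of $f,g$, and
$\hat f(r)=e^{-(r\vee s)}R(f(r\vee s),\cdot)\in C(M)$. Convergence for $d$ means
convergence of the starting times and Skorohod convergence strictly after the
start. The uniform metric $d^*$ is the analogue of the one used for the usual
Brownian web \cite{FINR}. Closures are taken in the completion for $d$, unless
we say otherwise, and compact sets of paths carry the Hausdorff metric.

On a network $F_n$, give each ordered pair $(x,y)$ an independent Poisson clock
of rate $c_n(x,y)/\mu_n(x)$. When it rings, any walker at $x$ moves to $y$. This
defines a path from every point of $F_n\times[0,\infty)$. The \emph{web} $\W_n$
is the closure of the set of all these paths.

On $F$, let $(x_j,s_j)_{j\ge1}$ be distinct space-time points that include
$S\times(\Q\cap[0,\infty))$ for some dense $S\subset F$. Let $X^j$ be independent
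copies of $X$ started at these points. Put $\xi_1=X^1$. For $j\geq2$, let $\xi_j$
follow $X^j$ until the first time $T_j$ at which $X^j$ meets one of
$\xi_1,\dots,\xi_{j-1}$, and follow that path afterwards. The \emph{Brownian web
of $F$} is the closure $\W$ of $\{\xi_j:j\ge1\}$. When $F$ is a circle with
uniform measure, these paths are Arratia's coalescing Brownian motions.

\paragraph{Main result: invariance principle}
We write $\xi^n_j$ for the path of $\W_n$ started at $(x_j^n,s_j)$. For the
uniform metric we need the following condition, in which $B(x,r)$ is a closed
ball of $F_n$.
\begin{itemize}
\item[$(U)$] There are $\alpha,c>0$ and $\ell_n\to0$ such that
$R(x,y)\le\ell_n$ whenever $c_n(x,y)>0$, the sum of all clock rates is at most
$\ell_n^{-\alpha}$, and $\mu_n(B(x,r))\ge cr^\alpha$ for $x\in F_n$ and $r\le1$.
\end{itemize}

\begin{thm}\label{main}
For a resistance space $F$, the following are equivalent.
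\begin{itemize}
\item[a)] $F$ is regular.
\item[b)] For every sequence of networks $F_n\to F$, all distinct
$(x_1,s_1),\dots,(x_k,s_k)$ and all $x^n_j\to x_j$, the vector
$(\W_n,\xi^n_1,\dots,\xi^n_k)$ converges in distribution, with the Skorohod
topology on the last $k$ components.
\end{itemize}
In that case $\W$ is almost surely compact, its law does not depend on the
sequence $(x_j,s_j)$, and the limit in b) is $(\W,\xi_1,\dots,\xi_k)$. The time
at which all walks started at time $0$ have merged also converges in
distribution. If $(U)$ holds too, then the $\xi_j$ are continuous, their closure
for $d^*$ is compact, and the webs can be coupled so that their Hausdorff
distance for $d^*$ tends to $0$ in probability.
\end{thm}

The next result says exactly how far meeting times can depend on the
approximation.

\begin{thm}\label{range}
Let $F$ be any resistance space. For networks $F_n\to F$, start $Z^n$ from
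$\mu_n\otimes\mu_n$ and let $\tau_n$ be its meeting time. Every subsequential
limit $(Z,T)$ of $(Z^n,\tau_n)$ satisfies $\tau\le T\le\sigma$. There is a
sequence for which $(Z^n,\tau_n)$ converges to $(Z,\tau)$, and one for which it
converges to $(Z,\sigma)$.
\end{thm}

Regularity can be checked from the metric. Put
\[
\rho(x,r)^{-1}=\inf\{\cE(f):f(x)=1,\ f=0\hbox{ outside }B(x,r)\}.
\]
A metric is \emph{doubling} if, for some $N$, every ball can be covered by $N$
balls of half its radius.

\begin{thm}\label{crit}
\begin{itemize}
\item[a)] If $\limsup_{r\to0}\rho(x,r)/r>0$ for every $x\in F$, then $F$ is
regular for every $\mu$. This holds whenever $R$ is doubling.
\item[b)] Let $F=\{0,1,2,\dots\}$, with $R(0,i)=1/i$ and $R(i,j)=1/i+1/j$ for
distinct $i,j\ge1$. Let $\mu(0)=0$, and let $\mu(i)$ be proportional to
$i^{-5/2}$. Then $F$ is not regular.
\end{itemize}
\end{thm}

Part a) covers compact subsets of the line. It also covers the Sierpi\'nski
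gasket and the planar Sierpi\'nski carpet, whose resistance metrics are
comparable to powers of the Euclidean one. The measure may be singular or purely
atomic. Thus on all these spaces the web converges whenever the networks do.

The control of all starting points at once comes from a bound for arbitrary
reversible chains. Let $t_{\rm hit}$ be the largest expected hitting time of a
vertex.

\begin{thm}\label{down}
There is a universal constant $K$ with the following property. For coalescing
walks on any network, from any initial set, the first time $C_k$ at which at
most $k$ particles remain satisfies $\E C_k\le K\,t_{\rm hit}/k$ for all $k\geq1$.
\end{thm}

Here is an application to aging. Let $m_x>0$, $x\in\Z$, be i.i.d.\ with
$\P(m_0>t)\sim t^{-\alpha}$, where $0<\alpha<1$. In the voter model $\eta_t$ with
random rates, site $x$ copies a uniformly chosen neighbor at rate $1/m_x$. Start
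it from i.i.d.\ symmetric signs.

\begin{cor}\label{aging}
Fix $a>0$. Averaging also over the rates, $\E[\eta_{at}(0)\,\eta_{(1+a)t}(0)]$
converges as $t\to\infty$. The limit is the probability that two singular
diffusions of Fontes, Isopi and Newman \cite{FIN} meet by time $1+a$. They start
from the origin at times $0$ and $a$, share their environment, and are
independent given it.
\end{cor}

\paragraph{Background}
Coalescing Brownian motions from every point of the line go back to Arratia
\cite{A} and to T\'oth and Werner \cite{TW}. Fontes, Isopi, Newman and
Ravishankar \cite{FINR} made them into a random compact set of paths and gave
convergence criteria. Ferrari, Fontes and Wu \cite{FFW} checked those criteria
for the Poisson tree, using the ordering of its paths and an FKG inequality, and
suggested aging as an application. Newman, Ravishankar and Sun \cite{NRS}
treated walks on $\Z$ whose paths cross. Already there, rare long jumps just
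after the start can destroy tightness for the uniform metric \cite{BMSV}. So an
assumption such as $(U)$ is needed for $d^*$. The idea of disregarding the very
beginning of each path appears in the stable web of Mountford, Ravishankar and
Valle \cite{MRV}.

These works vary the jump rule in a homogeneous medium, whereas we vary the
medium. (The Poisson tree is not a special case here, since nearby walks in it
share their jump times.) The closest earlier results concern the Sierpi\'nski
gasket. Evans, Morris and Sen \cite{EMS} proved that coalescing Brownian motions
on it come down from infinity. Berestycki, Garban and Sen \cite{BGS} constructed
the flow and proved an invariance principle in a topology of tube crossings. For
resistance spaces, Noda \cite{N} proved the convergence of collision measures,
and the convergence in Lemma~\ref{loc} is a simple result of that kind.
Convergence of $A$ does not determine the first meeting, however, and
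Theorem~\ref{range} measures the gap.

Oliveira \cite{O} proved $\E C_k\le K(t_{\rm hit}/k+t_{\rm mix})$, where
$t_{\rm mix}$ is the mixing time. In our setting $t_{\rm mix}$ and $t_{\rm hit}$
have the same order, so the second term has to be removed. We borrow his device
of forbidding some of the killings. Related density bounds for symmetric rates
are in \cite{HLYZ}. The criterion in Theorem~\ref{crit}~a) is a small scale
version of the Green function test of Barlow, Peres and Sousi \cite{BPS}. The
process in b) is a weighted variant of the K-process of Fontes and Mathieu
\cite{FM}.

Theorem~\ref{down} is proved in Subsection~\ref{sdown}. Subsections~\ref{sloc}
to \ref{sweb} prove that regularity is sufficient. As in \cite{NRS,BGS}, coming
down from infinity reduces the web to finitely many paths.
Subsection~\ref{snec} proves necessity, by building networks on which walkers
meet as early and as late as possible. Subsection~\ref{sex} treats the examples.
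We consider compact spaces only. We have not verified regularity for random
limits that are not doubling, such as critical planar percolation clusters
\cite{DMMY}. For these, Theorem~\ref{main} reduces the convergence of the web to
that one property of the limit.

\section{Proofs}

\paragraph{Walks on a network}
Let $L$ be the generator and $D$ the diameter for $R$. Since $R(x,y)$ is the
commute time, $D\le2t_{\rm hit}$. Put $p_t(x,y)=\P_x(X_t=y)/\mu(y)$ and
$u_\la=\int_0^\infty e^{-\la t}p_t\,dt$, so that $u=u_1$. The definition of $R$
and the Chapman--Kolmogorov equation give
\begin{equation}\label{basic}
|f(x)-f(y)|^2\le R(x,y)\,\cE(f),\qquad
\E_{x,y}\int_0^\infty e^{-2\la t}dA_t=u_\la(x,y).
\end{equation}

The voltage of a unit current between two vertices is $1$-Lipschitz for $R$, by
reciprocity and the maximum principle. The function $u_\la(\cdot,y)$ is the
voltage of a unit current that enters at $y$ and leaves according to the
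probability measure $\la u_\la(\cdot,y)\mu$. Hence
\begin{equation}\label{lip}
u_\la\hbox{ is $1$-Lipschitz in each variable},\qquad |u_\la-1/\la|\le D .
\end{equation}
By the spectral expansion, $p_t(x,x)$ decreases to $1$, and
$p_t(x,y)\le\max_zp_t(z,z)$. Therefore
\begin{equation}\label{heat}
1\le p_t(x,x)\le 2u_{1/t}(x,x)/t,\qquad p_t(x,y)\le2(1+D/t).
\end{equation}
By Theorem A, on every resistance space the law of $X_t$ is at most
$2(1+D/t)\mu$.

For a function $v$ of two variables, put
\begin{equation}\label{E2}
\cE_2(v)=\int\cE(v(\cdot,y))\,\mu(dy)+\int\cE(v(x,\cdot))\,\mu(dx)
+2\iint v^2\,d\mu\,d\mu .
\end{equation}
The function $\psi(x,y)=\E_{x,y}e^{-2\tau}$ equals $1$ on $\Delta$ and solves
$(2-L_x-L_y)\psi=0$ elsewhere. So $\cE_2(\psi,1-\psi)=0$, which gives
\begin{equation}\label{cap}
\cE_2(\psi)=2\iint\psi\,d\mu\,d\mu,\qquad
\sum_y\mu(y)\,\cE(\psi(\cdot,y))\le1 .
\end{equation}
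Finally, (\ref{basic}) gives $u_\la(x,y)=\E_{x,y}[e^{-2\la\tau}u_\la(Z_\tau)]$.
Take $\la=1/(3D)$, so that $2D\le u_\la\le4D$. Then $\E e^{-2\la\tau}\ge1/2$,
whence $\P(\tau\le3D)\ge1/3$ from every starting point. Thus
\begin{equation}\label{meet}
\E_{x,y}\tau\le9D .
\end{equation}

\subsection{Coming down from infinity}\label{sdown}

\begin{lemma}\label{step}
Start coalescing walks from a set $\Lambda$ of $N\ge64$ vertices. The expected
number of particles at time $t=128D/N$ is at most $(1-1/144)N$.
\end{lemma}

\proof Let $\la=N/(64D)$ and $\kappa=16D$. Then $t=2/\la$, and $u_\la\le2D$ by
(\ref{lip}). With $V=\one_\Lambda/(\kappa\mu)$, the function
\[
w(z)=\E_z\int_0^\infty V(X_s)\exp\Big(-\la s-\int_0^sV(X_r)\,dr\Big)ds
\]
takes values in $[0,1]$ and solves $(\la-L)w=V(1-w)$. Put
$b=(1-w)\one_\Lambda/\kappa$. Then
\[
w(z)=\sum_yu_\la(z,y)\,b(y),\qquad \sum_yb(y)=\la\int w\,d\mu\le\la .
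\]
So $\sum_{x\in\Lambda}(1-w(x))\le\kappa\la=N/4$, and $w\ge1/2$ at $N/2$ or more
points of $\Lambda$.

Start independent walks $X^x$ from the points $x\in\Lambda$. Independently,
declare each $y\in\Lambda$ \emph{immortal} with probability $1-w(y)=\kappa b(y)$.
Every other walk dies when it meets an immortal one. The coalescing system can
be built so that each of its particles follows a living walk. When that walk
dies, the particle switches to an immortal walk at the same vertex, and
particles at the same vertex merge. Distinct particles follow distinct walks, so
there are at most as many particles as living walks.

Fix $x\in\Lambda$ with $w(x)\ge1/2$. It is mortal with probability at least
$1/2$. It therefore suffices to show that $X^x$ meets an immortal $X^y$, $y\ne x$,
by time $t$ with probability at least $1/36$. Let $A^{xy}$ be the collision local
time of $X^x$ and $X^y$, and put
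\[
I_y=\int_0^\infty e^{-2\la s}dA^{xy}_s,\qquad
\Xi=\frac1\kappa\sum_{y\ne x,\ y\ {\rm immortal}}I_y .
\]
Then $\E\,\Xi=w(x)-b(x)u_\la(x,x)\ge3/8$. With $q_s(z)=\sum_yb(y)p_s(y,z)$, the
times after $t$ contribute to this mean at most
\[
\int_t^\infty2e^{-2\la s}q_{2s}(x)\,ds=e^{-2\la t}\,\E_xw(X_{2t})\le e^{-4}.
\]
The times up to $t$ thus contribute at least $1/4$.

By the Markov property, $\E I_y^2\le4D\,u_\la(x,y)$. So the diagonal terms of
$\E\,\Xi^2$ add up to at most $4D/\kappa=1/4$. Given $X^x$, the $I_y$ are
independent. Hence the other terms add up to at most
\begin{align*}
\E_x\Big(\int_0^\infty2e^{-2\la s}q_s(X_s)\,ds\Big)^2
&=2\,\E_x\int_0^\infty2e^{-2\la s}q_s(X_s)
\int_0^\infty2e^{-2\la(s+r)}q_{s+2r}(X_s)\,dr\,ds\\
&\le2w(x)\le2,
\end{align*}
because the inner integral is at most $w(X_s)\le1$. By the Cauchy--Schwarz
inequality, the required probability is at least $(1/4)^2/(9/4)=1/36$. \qed

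\noindent{\bf Proof of Theorem \ref{down}.} Let $\beta=1-1/288$. By
Lemma~\ref{step}, within time $128D/N$ the number of particles falls from
$N\ge64$ to at most $\beta N$ with probability at least $1/288$. If
$\beta m\ge64$, the expected time during which this number lies in $(\beta m,m]$
is therefore at most $288\cdot128D/(\beta m)$. Summing over $m=k\beta^{-j}$,
$j\ge1$, gives $\E C_k\le288^2\cdot128D/k$ for $k\ge64$. For $k<64$, at most $63$
further mergers are needed, and each takes expected time at most $9D$ by
(\ref{meet}). \qed

Let $N_t$ be the number of particles at time $t$ when every vertex is initially
occupied. Markov's inequality on two successive intervals of length $t/2$ gives
$\P(N_t>k)\le(CD/(kt))^2$. Summing over $k$,
\begin{equation}\label{dens}
\E N_t\le1+CD/t .
\end{equation}

\subsection{Collision local time and meeting times}\label{sloc}

In this subsection $F_n\to F$ are networks, and the initial laws of $Z^n$
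converge weakly to that of $Z$.

\begin{lemma}\label{loc}
The functional $A$ exists on $F$, and $(Z^n,A^n)$ converges in distribution to
$(Z,A)$, with the locally uniform topology for $A$. Almost surely,
\begin{equation}\label{lower}
A_t-A_s\ge2\int_s^t\one_\Delta(Z_r)\,dr\qquad\hbox{for all }s<t .
\end{equation}
\end{lemma}

\proof By (\ref{lip}), the $u^n$ are uniformly bounded and equicontinuous. By
Theorem A, any limit is a continuous density of the $1$-resolvent of $X$. Such a
density is unique since $\mu$ has full support. So $u^n(z_n)\to u(z)$ whenever
$z_n\to z$.

Let $Q_t$ be the semigroup of $Z$, and put $f_\ep=(u-e^{-2\ep}Q_\ep u)/\ep$. On a
network $f_\ep=\ep^{-1}\int_0^{2\ep}e^{-s}p_s\,ds$. So $f_\ep\ge0$, and
$f_\ep\ge2e^{-2\ep}$ on $\Delta$ by (\ref{heat}). Since
$f^n_\ep(z_n)\to f_\ep(z)$ whenever $z_n\to z$, both inequalities hold on $F$.
Also $\ep\|f_\ep\|_\infty\to0$ as $\ep\to0$, by the Feller property.

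The \emph{potential} of a continuous additive functional $B$ is
$v(z)=\E_z\int_0^\infty e^{-2t}dB_t$. Let $B,B'$ have bounded potentials $v,v'$,
and put $G_t=\int_0^te^{-2s}d(B-B')_s$. Then
\[
\E_zG_\infty^2=2\,\E_z\int_0^\infty e^{-4s}(v-v')(Z_s)\,d(B-B')_s,
\]
and $G_t+e^{-2t}(v-v')(Z_t)$ is a martingale. Doob's inequality yields the
classical bound
\begin{equation}\label{meyer}
\E_z\sup_tG_t^2\le C\,\|v-v'\|_\infty\,(\|v\|_\infty+\|v'\|_\infty).
\end{equation}

The functional $B^\ep_t=\int_0^tf_\ep(Z_s)\,ds$ has potential
$\ep^{-1}\int_0^\ep e^{-2t}Q_tu\,dt$, which is within $\ep\|f_\ep\|_\infty$ of
$u$. By (\ref{meyer}), along a fast enough sequence $\ep\to0$ the $B^\ep$
converge locally uniformly, almost surely from every starting point. The limit
$A$ is a continuous additive functional with potential $u$, it is unique by
(\ref{meyer}), and it satisfies (\ref{lower}). For fixed $\ep$,
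$(Z^n,B^{n,\ep})$ converges to $(Z,B^\ep)$ by Theorem A. By (\ref{meyer}),
$B^{n,\ep}$ is close to $A^n$ for small $\ep$, uniformly in large $n$. This
proves the convergence. \qed

\begin{lemma}\label{sand}
The meeting times $\tau_n$ are tight, and every subsequential limit $(Z,T)$ of
$(Z^n,\tau_n)$ satisfies $\tau\le T\le\sigma$ almost surely.
\end{lemma}

\proof Tightness follows from (\ref{meet}). By Skorohod's representation we may
assume that $(Z^n,A^n,\tau_n)\to(Z,A,T)$ almost surely along the subsequence.
Since $A^n_{\tau_n}=0$, we get $A_T=0$, so $T\le\sigma$.

The processes $X$ and $Y$ are independent and have no fixed jump times, so they
never jump together. As $Z^n_{\tau_n}$ lies on the diagonal, one of $Z_T$ and
$Z_{T-}$ lies in $\Delta$. For every $\delta>0$, the first time at which
$R(X_t,Y_t)<\delta$ is therefore at most $T$. These times increase to $\tau$ as
$\delta\to0$, by quasi-left-continuity. \qed

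\begin{lemma}\label{ae}
If $z$ is an atom of $\mu$, then $\P_{z,z}(\sigma=0)=1$. If $\sigma=\tau$ almost
surely from $\mu\otimes\mu$-almost every point outside $\Delta$, then $F$ is
regular. In particular, $F$ is regular if and only if
$\P_{\mu\otimes\mu}(\sigma=\tau)=1$.
\end{lemma}

\proof Start $Z$ from $\mu\otimes\mu$, which is stationary. By (\ref{lower}), $Z$
spends zero time in $\Delta$ during each of the countably many intervals on
which $A$ is constant. So the set of $s$ with $Z_s\in\Delta$ and
$\sigma\circ\theta_s>0$ is Lebesgue null. By stationarity,
$\P(Z_0\in\Delta,\ \sigma>0)=0$. This is the first claim.

For the second, let $x\ne y$ and $t>0$. The law of $Z_t$ is absolutely continuous
with respect to $\mu\otimes\mu$. The Markov property at $t$ thus gives
$\P_{x,y}(t<\tau<\sigma)=0$. Since $\tau>0$ almost surely, we may let $t\to0$.
\qed

\subsection{Convergence in finite-dimensional cases}\label{sfd}

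\begin{lemma}\label{fdd}
Suppose that $F$ is regular, and let $x^n_j\to x_j$. For every $k$, the paths
$(\xi^n_1,\dots,\xi^n_k)$ converge in distribution to $(\xi_1,\dots,\xi_k)$,
jointly with the times $T^n_j$.
\end{lemma}

\proof The law of $(\xi^n_j)$ can be produced from independent walks $X^{n,j}$ by
the rule that defines $(\xi_j)$. Let $\tau_{ij}$ be the first meeting time of
$X^i$ and $X^j$ after $s_i\vee s_j$. At time $s_i\vee s_j$ these two processes
are almost surely either at distinct points or at an atom of $\mu$. Indeed, if
$s_i=s_j$ then $x_i\neq x_j$, and otherwise one of the two positions has an
absolutely continuous law. By Lemmas~\ref{sand} and \ref{ae}, $\tau^n_{ij}$
converges to $\tau_{ij}$ jointly with the two walks. Each $\tau_{ij}$ is a
function of the limit paths, so the convergence holds jointly for all pairs. We
may assume that it is almost sure.

With $T_1=\infty$, we claim that
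\begin{equation}\label{two}
T_j=\min\{\tau_{ij}:i<j,\ \tau_{ij}<T_i\}
=\min\{\tau_{ij}:i<j,\ \tau_{ij}\le T_i\}.
\end{equation}
Both minima are at least $T_j$, because $\xi_i=X^i$ on $[s_i,T_i]$. Conversely,
the least $i$ with $\xi_i(T_j)=X^j(T_j)$ has $T_i>T_j$, and so
$\tau_{ij}\le T_j<T_i$. This proves (\ref{two}), which also holds on $F_n$.

Suppose that $T^n_i\to T_i$ for $i<j$. The first formula in (\ref{two}) gives
$\limsup T^n_j\le T_j$, and the second gives $\liminf T_j^n\ge T_j$. If an index
$i$ attains the minimum on $F_n$ for infinitely many $n$, then
$\tau_{ij}=T_j\le T_i$, so $\xi_j=\xi_i$ after $T_j$. By induction,
$\xi^n_j(t)\to\xi_j(t)$ for all but countably many $t$. Each $\xi_j^n$ has the
law of a single walk, so these paths are tight in the Skorohod topology by
Theorem A. The lemma follows. \qed

\subsection{Convergence of the whole web}\label{sweb}

The next lemma holds on every network.

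\begin{lemma}\label{net}
Let $\eta>0$, let $I\ge1$ be an integer, and let $S'$ be a $\delta$-dense set of
vertices. Let $G$ be the following event: for each $1\le i\le I$, every path
started at or before time $(i-1)\eta$ agrees from time $(i+1)\eta$ on with a path
started in $S'\times\{i\eta\}$. Then $\P(G^c)\le C(\eta,I,D)\sqrt\delta$, with a
constant that is nondecreasing in $D$.
\end{lemma}

\proof Consider the paths started at time $(i-1)\eta$. Apply (\ref{dens}) during
the first half of the next interval of length $\eta$, and (\ref{heat}) during the
second half. This shows that one of these paths is at $z$ at time $i\eta$ with
probability at most $C(\eta,D)\mu(z)$.

Let $z'$ be a point of $S'$ nearest to $z$. Independently of the past, the paths
from $(z,i\eta)$ and $(z',i\eta)$ fail to merge within time $\eta$ with
probability at most $(1-\psi(z',z))/(1-e^{-2\eta})$. Since $\psi(z,z)=1$,
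(\ref{basic}) and (\ref{cap}) give
\[
\sum_z\mu(z)\,(1-\psi(z',z))
\le\sum_z\mu(z)\sqrt{\delta\,\cE(\psi(\cdot,z))}\le\sqrt\delta .
\]
Sum over $i$. \qed

\begin{lemma}\label{mod}
Assume $(U)$. There is $\gamma>0$ such that the following holds for $T\ge1$, for
all large $j_0$, and with $J=\lceil3\alpha\log_2(1/\ell_n)\rceil\ge j_0$. With
probability at least $1-CT(2^{-j_0}+\ell_n^\alpha)$, every path on $F_n$ started
at a time $s\le T$ moves during $[s,s+2^{-j_0}]$ by at most
\[
\sum_{j\ge j_0}3j\,2^{-j/\gamma}+(3J^2+1)\ell_n .
\]
\end{lemma}

\proof We first record a standard covering bound, valid in any resistance space.
If the balls $B(y_j,R(x,y_j)/4)$ cover the complement of $B(x,r)$, then
\begin{equation}\label{cover}
\rho(x,r)^{-1}\le4\sum_jR(x,y_j)^{-1}.
\end{equation}
Indeed, take $v_j$ with $v_j(x)=1$, $v_j(y_j)=0$ and $\cE(v_j)=1/R(x,y_j)$. By
(\ref{basic}), $v_j\le1/2$ on the $j$th ball. Use the test function
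$(2\min_jv_j-1)_+$ and the inequality $\cE(f\wedge g)\le\cE(f)+\cE(g)$.

By the volume bound in $(U)$, we need at most $Cr^{-\alpha}$ balls of radius
$r/4$. So $\rho=\rho(x,r)\ge c'r^{\alpha+1}$ on $F_n$. Let $H$ be the exit time
from $B(x,r)$, let $g$ be the Green density killed at $H$, and put
$\phi(z)=\E_ze^{-\la H}$. (If the ball is all of $F_n$, then $\phi=0$.) We have
\[
1-\phi(x)=\la\sum_zg(x,z)\,\phi(z)\,\mu_n(z).
\]
Let $R(x,z)\le\rho/4$. Then $g(x,z)\ge3\rho/4$, because $g(x,x)=\rho$ and
$g(x,\cdot)$ is $1$-Lipschitz. The walk from $x$ exits before hitting $z$ with
probability at most $R(x,z)/\rho\le1/4$, so $\phi(z)\ge\phi(x)-1/4$. Hence
\[
1\ge c''\la\,r^{(\alpha+1)^2}\,(\phi(x)-1/4).
\]
With $\gamma=(\alpha+1)^2+1$ and $\la=r^{-\gamma}$, this gives $\phi(x)\le1/2$
for small $r$. Considering $k$ successive exits, we conclude that a walk moves by
more than $k(r+\ell_n)$ within time $3r^\gamma$ with probability at most
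$e^32^{-k}$.

Take $r=2^{-j/\gamma}$ and $k=3j$. For each multiple $t\le T+2$ of $2^{-j}$, apply
this bound to the particles at time $t$ that descend from time $t-2^{-j}$. Their
expected number is at most $C2^j$ by (\ref{dens}). Outside an event of
probability $CT2^{-j}$, none of them moves by more than $3j(2^{-j/\gamma}+\ell_n)$
during $[t,t+3\cdot2^{-j}]$. Also, outside an event of probability
$CT\ell_n^\alpha$, no two clocks ring within time $2^{1-J}$ of each other before
time $T+2$.

Now follow a path started at time $s$, and put
$t_j=2^{-j}(\lceil2^js\rceil+1)$. It makes at most one jump before $t_J$. At time
$t_j$ it is one of the particles just considered, and
$t_j<t_{j-1}<t_j+3\cdot2^{-j}$. Add up its displacements for $j_0\le j\le J$.
\qed

\noindent{\bf Proof of Theorem \ref{main}, sufficiency.} Let $F$ be regular.
Choose $x^n_j\to x_j$ for every $j$, and put $\W_n^k=\{\xi^n_1,\dots,\xi_k^n\}$
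and $\W^k=\{\xi_1,\dots,\xi_k\}$. Fix a rational $\eta>0$, and let $I$ be the
least integer with $e^{-(I-1)\eta}\le\eta$.

On the event $G$ of Lemma~\ref{net}, every path is within $d$-distance $3\eta$ of
a path from $S'\times\{\eta,\dots,I\eta\}$. Indeed, a path started in
$((i-2)\eta,(i-1)\eta]$ agrees with such a path from time $(i+1)\eta$ on. A path
started after $(I-1)\eta$ is within $\eta$ of any path started at $I\eta$. For
any $\delta>0$, and for $k$ and then $n$ large enough, $\W^k_n$ contains the
paths from $\delta$-dense sets at these $I$ times. (The proof of
Lemma~\ref{net} allows the set to depend on $i$.) Writing $d_H$ for the Hausdorff
distance, we obtain
\begin{equation}\label{unif}
\lim_{k\to\infty}\limsup_{n\to\infty}\P\big(d_H(\W_n,\W^k_n)>\ep\big)=0
\qquad\hbox{for all }\ep>0 .
\end{equation}

For $l>k$ we have $\W_n^k\subset\W_n^l\subset\W_n$. By Lemma~\ref{fdd} and
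(\ref{unif}), $\sup_{l>k}d_H(\W^l,\W^k)\to0$ in probability, and hence almost
surely by monotonicity. So $\W$ is compact and $\W^k\to\W$. Together with
Lemma~\ref{fdd} and (\ref{unif}), this proves the convergence in b). The law of
$\W$ is the limit of the laws of $\W_n$, so it does not depend on the sequence
$(x_j,s_j)$.

Let $\zeta_n$ be the merging time of all paths started at time $0$. Let
$\zeta_n'\le\zeta_n$ be that of the paths from a finite $\delta$-dense set that
converges to a subset of $S$. By Lemma~\ref{fdd}, $\zeta_n'$ converges in
distribution. On $G$, $\zeta_n$ is at most $2\eta$ plus a copy of $\zeta_n'$. Let
the finite set increase to $S$, and then let $\eta\to0$. It follows that
$\zeta_n$ converges to the merging time of the paths started from $S\times\{0\}$.
This time is finite by Theorem~\ref{down}.

Now assume $(U)$. The jumps on $F_n$ are at most $\ell_n$, so the $\xi_j$ are
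continuous. Apply Lemma~\ref{mod} with $T=I\eta$ and
$3\eta\le2^{-j_0}<6\eta$, noting that $T2^{-j_0}\to0$ as $\eta\to0$. Two paths
that merge within time $3\eta$ of their starts are then close for $d^*$. So are
two paths that start after $(I-1)\eta$. Hence (\ref{unif}) also holds for $d^*$.
By Skorohod's representation, couple the webs so that $\xi_j^n\to\xi_j$ almost
surely for every $j$. The limits are continuous, so this convergence holds for
$d^*$, and the argument following (\ref{unif}) applies again. \qed

\subsection{Early and late meetings: necessity}\label{snec}

\noindent{\bf Proof of Theorem \ref{range}.} The bounds on $T$ are
Lemma~\ref{sand}. It remains to construct the two sequences.

\medskip\noindent\emph{Early meetings.} The idea is to put a little extra mass
where the limit processes first meet. Formula (\ref{E2}) defines the Dirichlet
form of $Z$ plus twice the $L^2$ inner product. Finite sums of products of
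functions of finite energy form a core \cite[Section V.2]{BH}, so the form is
regular. The function $\psi=\E_\cdot e^{-2\tau}$ is the equilibrium potential of
the compact set $\Delta$. Hence there is a finite measure $\nu$ on $F$, of total
mass $|\nu|$, such that
\begin{equation}\label{eq}
\cE_2(\psi,v)=\int v(z,z)\,\nu(dz),\qquad
\cE_2(\psi)=|\nu|=2\iint\psi\,d\mu\,d\mu,
\end{equation}
for all continuous $v$ in the domain \cite[Sections 2.2, 4.2 and 4.3]{FOT}.

Let $F_n$ be increasing finite subsets of $F$ with dense union, with their
network energies $\cE^n$. The extension of least energy of $f:F_n\to{\mathbb R}$
is $H_nf(z)=\sum_aH_n(z,a)f(a)$, where $H_n$ is a Markov kernel that is
continuous in $z$. If $f$ has finite energy on $F$, then comparison with the
nearest point of $F_n$ and (\ref{basic}) show that $H_nf\to f$ uniformly. This
extends to all $f\in C(F)$, uniformly on compact families. In particular
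\[
\delta_n=\sup_z\sum_aH_n(z,a)R(z,a)\longrightarrow0 .
\]
Put $\ep_n=\sqrt{\delta_n}+1/n$, $m_n=1+\ep_n|\nu|$ and
$\mu_n=(\mu+\ep_n\nu)H_n/m_n$. Then $\mu_n$ charges every vertex, and $F_n\to F$.

Let $\psi_n=\E_\cdot e^{-2\tau_n}$, and extend it to $F^2$ by
\[
v_n(x,y)=\sum_{a,b}H_n(x,a)H_n(y,b)\,\psi_n(a,b).
\]
The extension $H_n$ preserves energy, and $\mu H_n\le m_n\mu_n$. By convexity,
$\cE_2(v_n)\le m_n^2\,\cE^n_2(\psi_n)$. Next,
\[
1-v_n(z,z)=\sum_{a,b}H_n(z,a)H_n(z,b)\big(\psi_n(b,b)-\psi_n(a,b)\big).
\]
Use (\ref{basic}), the Cauchy--Schwarz inequality, the bound
$\nu H_n\le m_n\mu_n/\ep_n$, and (\ref{cap}). This gives
\[
\Big(\int(1-v_n(z,z))\,\nu(dz)\Big)^2
\le2\delta_n|\nu|\sum_b(\nu H_n)(b)\,\cE^n(\psi_n(\cdot,b))
\le\frac{2\delta_n|\nu|\,m_n}{\ep_n}\longrightarrow0 .
\]
By (\ref{eq}), $\cE_2(v_n)\ge2\cE_2(\psi,v_n)-\cE_2(\psi)\to|\nu|$. In view of
(\ref{cap}) and (\ref{eq}), we have shown that
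$\liminf\E e^{-2\tau_n}\ge\E e^{-2\tau}$ for stationary starting points. Every
limit $T$ satisfies $T\ge\tau$, so $T=\tau$.

\medskip\noindent\emph{Late meetings.} Start from networks $F_n\subset F$ with
$F_n\to F$. Given $\kappa>0$ and an integer $m\geq2$, replace each vertex $x$ by
$m$ vertices $(x,i)$ of mass $\mu_n(x)/m$. Join $(x,i)$ to $(y,j)$ by conductance
$c_n(x,y)/m^2$ if $x\ne y$, and by conductance $\kappa/m$ if $x=y$ and $i\ne j$.
Call this network $\tilde F_n$. Its resistance metric satisfies
\begin{equation}\label{blow}
R(x,y)\le\tilde R((x,i),(y,j))\le R(x,y)+2/\kappa .
\end{equation}
For the lower bound, short each fiber $\{x\}\times\{1,\dots,m\}$. For the upper
bound, spread a unit flow from $(x,i)$ evenly over its fiber, at an energy cost
of at most $1/\kappa$. Then lift the unit current from $x$ to $y$ evenly, and
collect it at $(y,j)$. If $x=y$, use only the edges of the fiber.

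Let $\kappa=\kappa_n\to\infty$. Place $(x,i)$ at distance $R(x,z)+1/\kappa_n$ from
each $z\in F$, and measure distances between different $\tilde F_n$ through $F$.
By (\ref{blow}) this is a compact metric space in which $\tilde F_n\to F$.

The first coordinate of the walk on $\tilde F_n$ is the walk on $F_n$. Given this
coordinate, the second one is resampled uniformly at each of its jumps, and also
at rate $\kappa m/\mu_n(x)$ while it stays at $x$. Two stationary walks can first
meet only at time $0$ or at a resampling, and only if their first coordinates
agree. On each such occasion they meet with conditional probability at most
$1/m$. Let $J^n_t$ be the number of jumps of $Z^n$ by time $t$. By (\ref{defA}),
their meeting time $\tilde\tau_n$ satisfies
\begin{equation}\label{late}
\P(\tilde\tau_n\le t\mid Z^n)\le(1+J_t^n)/m+\kappa A^n_t .
\end{equation}

Choose $m$ so large, depending on $n$, that $(1+\E J^n_n)/m\to0$. By
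Lemma~\ref{loc} we may assume that $(Z^n,A^n)\to(Z,A)$ almost surely, and we draw
the second coordinates independently of $Z$ given $Z^n$. For every $t$,
$A^n_{\sigma\wedge t}\to0$. Let $\kappa_n\to\infty$ so slowly that
$\kappa_nA^n_{\sigma\wedge t}\to0$ in probability for every $t$. By (\ref{late}),
$\P(\tilde\tau_n\le\sigma\wedge t)\to0$. So every limit $T$ of $\tilde\tau_n$ is
at least $\sigma$, and Lemma~\ref{sand} gives $T=\sigma$. \qed

\noindent{\bf Proof of Theorem \ref{main}, necessity.} Assume b), and alternate
the two sequences just constructed. On each network, let
\[
\Gamma_n(x,y)=\E_{x,y}\int_0^{\tau_n}e^{-t}R(X^n_t,Y^n_t)\,dt .
\]
This is the mean of a bounded continuous function of the two coalescing paths
from $(x,0)$ and $(y,0)$. By b), $\Gamma_n(x_n,y_n)$ converges whenever
$(x_n,y_n)\to(x,y)$ with $x\ne y$. The limit does not depend on $(x_n,y_n)$, since
two such sequences can be mixed. Hence $\iint R\,\Gamma_n\,d\mu_n\,d\mu_n$
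converges. Its limits along the two sequences are equal, which means that
\[
\E_{\mu\otimes\mu}\Big[R(X_0,Y_0)\int_\tau^\sigma e^{-t}R(X_t,Y_t)\,dt\Big]=0 .
\]
On the event $Z_0\notin\Delta$, we thus have $Z_t\in\Delta$ for almost every
$t\in[\tau,\sigma)$. By (\ref{lower}), this forces $\sigma=\tau$. Now $F$ is
regular by Lemma~\ref{ae}. \qed

\subsection{Verification of regularity, and examples}\label{sex}

\noindent{\bf Proof of Theorem \ref{crit} a).} By the strong Markov property at
$\tau$, it suffices to prove that $\P_{x,x}(\sigma=0)=1$ for every $x$. We may
assume that $F$ has more than one point. Fix a small $r$, and put $B=B(x,r)$ and
$\rho=\rho(x,r)$. Take networks $F_n\subset F$ that contain $x$ and converge to
$F$. Restriction to $F_n$ lowers energy, so the resistance $\rho_n$ from $x$ to
$F_n\setminus B$ is at least $\rho$.

Let $H_n$ be the exit time of $Z^n$ from $B\times B$, and let $g$ be the Green
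density of the walk killed outside $B$. As in (\ref{basic}),
$\E_{y,z}A^n_{H_n}=g(y,z)$. Moreover $g(x,x)=\rho_n$, and
$g(y,z)\le g(z,z)\le\rho_n+r$ by the triangle inequality for resistances. Hence
$\E_{x,x}(A^n_{H_n})^2\le2\rho_n(\rho_n+r)$. The Paley--Zygmund inequality gives
\[
\P_{x,x}(A^n_{H_n}\ge\rho/2)\ge\frac{\rho}{8(\rho+r)} .
\]

Let $H(r)$ be the exit time of $Z$ from $B\times B$. Since $B$ is closed,
$\limsup H_n\le H(r)$ in an almost sure coupling. By Lemma~\ref{loc},
$\P_{x,x}(\sigma\le H(r))\ge\rho/(8(\rho+r))$. Let $r\to0$ along a sequence on
which $\rho/r$ is bounded below. Then $H(r)$ decreases to the first time $H(0)$
at which $Z$ leaves $(x,x)$, and $\P_{x,x}(\sigma\le H(0))>0$. If $H(0)>0$, then
$\sigma=0$ by (\ref{lower}). So $\P_{x,x}(\sigma=0)>0$ in any case, and
Blumenthal's zero-one law applies.

If $R$ is doubling with constant $N$, then each annulus
$B(x,2^{k+1}r)\setminus B(x,2^kr)$, $k\geq0$, is covered by $N^4$ balls of radius
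$2^kr/4$ with centers in it. By (\ref{cover}), $\rho(x,r)\ge r/(8N^4)$. \qed

\noindent{\bf Proof of Theorem \ref{crit} b).} Let $F_n=\{0,\dots,n\}$ be the
star with conductances $c(0,i)=i$. Give each leaf $i$ the mass $\mu(i)$, and give
the center the mass $\ep_n=\sum_{i>n}\mu(i)$. Then $F_n\to F$. Solving the
resolvent equation at the leaves gives, for $\la\ge1$,
\[
\frac1{u^n_\la(0,0)}=\la\ep_n+\sum_{i\le n}\frac{\la\mu(i)}{1+\la\mu(i)/i}
\ge\frac\la2\sum_{i\ge\la^{2/7}}\mu(i)\ge c\la^{4/7}.
\]
By (\ref{heat}), $p^n_t(0,0)\le Ct^{-3/7}$ for $t\le1$, uniformly in $n$. With
$q=i/\mu(i)$, we have $p^n_t(i,0)=\int_0^tqe^{-qs}p^n_{t-s}(0,0)\,ds$. Splitting
the integral at $t/2$ and using $qe^{-qs}\le1/s$ shows that
$p^n_t(i,0)\le Ct^{-3/7}$ too.

Start both walks at $0$. The expected number of jumps by time $t\le1$ onto a leaf
occupied by the other walk is
\[
2\int_0^tp^n_s(0,0)\sum_{i\le n}i\mu(i)\,p^n_s(0,i)\,ds\le Ct^{1/7}.
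\]
The center contributes to $\E A^n_t$ the amount
$2\ep_n\int_0^tp_s^n(0,0)^2ds$, which tends to $0$. By Lemma~\ref{loc},
$\P_{0,0}(A_t>0)\le Ct^{1/7}$. We can therefore fix $t\in(0,1)$ with
$\P_{0,0}(\sigma\le t)\le1/8$.

Nevertheless the walks meet at the center. Since $p^n_r(0,0)\ge1$, we can choose
$s\in(0,t)$ so that
$\int_0^sp^n_r(0,0)^2dr\le\frac12\int_0^tp^n_r(0,0)^2dr$ for all $n$. The variable
$V=\ep_n^{-2}\int_s^t\one\{Z^n_r=(0,0)\}\,dr$ satisfies
\[
\E V=\int_s^tp^n_r(0,0)^2dr,\qquad \E V^2\le2\,\E V\int_0^tp^n_r(0,0)^2dr .
\]
So $\P(V>0)\ge1/4$. By Lemma~\ref{sand} applied from time $s$,
$\P_{0,0}(\tau\circ\theta_s\le t-s)\ge1/4$. With probability at least $1/8$, we
thus have $\tau\circ\theta_s\le t-s<\sigma\circ\theta_s$. The law of $Z_s$ is
absolutely continuous with respect to $\mu\otimes\mu$, so $F$ is not regular by
Lemma~\ref{ae}. \qed

\noindent{\bf Proof of Corollary \ref{aging}.} By voter model duality, the
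correlation is the probability that two walks, started from the origin at times
$0$ and $at$, meet by time $(1+a)t$. Put $t=n^{1+1/\alpha}$, and divide space by
$n$ and time by $t$. The walks then live on $n^{-1}\Z$, with conductances $n/2$
and masses $n^{-1/\alpha}m_x$. The resistance metric is twice the Euclidean one.
The masses converge in distribution to an $\alpha$-stable random measure, which
has full support, and we may assume that they converge almost surely.

Restrict to $[-\ell,\ell]$. Dividing the measure by its total mass and multiplying
the resistances by the same number leaves the walk unchanged. The limit is then a
resistance space, regular by Theorem~\ref{crit}~a), whose process is the
diffusion of \cite{FIN} reflected at $\pm\ell$. By Lemma~\ref{fdd} the meeting
time converges. Its limit has no atom at $1+a$. Indeed, for $\ep>0$,
$\P_z(\tau>\ep+r)$ is the inner product of a bounded density with $Q'_r1$, where
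$Q'$ is the strongly continuous $L^2$ semigroup of $Z$ killed on $\Delta$.

The diffusion on the line does not explode. So the probability that one of the
two walks reaches $\pm\ell$ by time $1+a$ tends to $0$ as $n\to\infty$ and then
$\ell\to\infty$. This removes the restriction, and dominated convergence gives
the average over the rates. \qed

\end{document}
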